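# Streaming submodular knapsack: the optimal ratio in the optimal number of passes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic streaming algorithm that maximizes a monotone submodular function under a knapsack constraint to within a factor $1-1/e-\varepsilon$, using $O(1/\varepsilon)$ passes. For fixed $\varepsilon$ it uses $O(K)$ memory and $O(n\log K)$ time, where $K$ is the capacity. The best ratio previously known with constantly many passes and near-linear memory was $1/2-\varepsilon$. Both the ratio and the number of passes match known lower bounds.

## 1. Problem and results

Let $f:2^E\to\mathbb R_{\ge0}$ be monotone and submodular, with $|E|=n$. Each element $x$ has a cost $c(x)\in\{1,\dots,K\}$. A set is *feasible* if its total cost is at most $K$. Let OPT be the largest value of a feasible set, and let $k\le K$ be the largest cardinality of a feasible set.

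The elements arrive in an adversarial order, which is the same in every pass. The algorithm may query $f$ on any set of elements that it currently holds. Memory is measured in words, and an oracle query or an arithmetic operation takes unit time.

### Previous work

Huang and Kakimura [1] obtained the ratio $1/2-\varepsilon$ in $O(1/\varepsilon)$ passes. Avdiukhin, Yaroslavtsev and Zhou [2] reduced the memory and time at the same ratio. To our knowledge, no better ratio was known for any constant number of passes with near-linear memory.

The ratio $1-1/e-\varepsilon$ in $O(1/\varepsilon)$ passes was known for a cardinality constraint [1] and, very recently, for a matroid constraint [3].

Offline, Sviridenko [4] obtained $1-1/e$ for a knapsack with $O(kn^4)$ queries. Ene and Nguyen [5] obtained $1-1/e-\varepsilon$ with nearly linearly many queries. Li, Feldman, Kazemi and Karbasi [6] obtained $1/2-\varepsilon$ with $O_\varepsilon(n)$ queries.

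### New result

**Theorem 1.** For every $\varepsilon\in(0,1/2]$ there is a deterministic algorithm that makes $O(1/\varepsilon)$ passes and returns a feasible set of value at least $(1-1/e-\varepsilon)\,\mathrm{OPT}$. It uses $M_\varepsilon\, k\log(2K/k)=O(M_\varepsilon K)$ words of memory and $M_\varepsilon\, n\log(2K)$ time, where
$$M_\varepsilon=2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}.$$

In the following table, $\tilde K=\min(n,K)$ and constant factors are omitted.

| | Ratio | Passes | Memory | Queries |
|---|---|---|---|---|
| [1] | $1/2-\varepsilon$ | $1/\varepsilon$ | $\varepsilon^{-7}K\log^2K$ | $\varepsilon^{-8}n\log^2K$ |
| [2] | $1/2-\varepsilon$ | $1/\varepsilon$ | $\tilde K$ | $n/\varepsilon+n\log\tilde K$ |
| [5] | $1-1/e-\varepsilon$ | offline | – | $(1/\varepsilon)^{O(1/\varepsilon^4)}n\log^2n$ |
| **Theorem 1** | $1-1/e-\varepsilon$ | $1/\varepsilon$ | $M_\varepsilon k\log(2K/k)$ | $M_\varepsilon n\log K$ |

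**Optimality.** Hajiaghayi, Mittal and Monemizadeh [3, Theorem 1.3] prove the following. Fix $p\ge1$. For arbitrarily large $k$, every randomized $p$-pass algorithm with at most $k^2/2^{64p}$ bits and polynomially many queries has expected ratio below $1-1/e-1/(20000p)$ on some cardinality-constrained instance. Their instances have $n=k^{O(p)}$ and the same order in every pass.

A cardinality constraint is a knapsack constraint. Hence, with near-linear memory and polynomially many queries, **the best ratio for submodular knapsack in $p$ passes is $1-1/e-\Theta(1/p)$.**

**Dependence on $\varepsilon$.** The factor $M_\varepsilon$ is exponential, whereas the bounds in [1, 2] are polynomial in $1/\varepsilon$. It is needed only to approach $1-1/e$. Taking $\varepsilon=0.01$ gives ratio $0.62$ with $O(1)$ passes, $O(K)$ memory and $O(n\log K)$ time. This asymptotically improves the ratio, memory and time of [1] simultaneously, although the constants are impractical.

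Viewed as an offline algorithm for integer costs, Theorem 1 also lowers the exponent in [5] from $\tilde O(\varepsilon^{-4})$ to $\tilde O(\varepsilon^{-1})$.

Our algorithm queries some infeasible sets. This is necessary: with feasible queries only, beating $1/2$ requires $\Omega(n^2)$ queries [2].

### Approach and credits

The main difficulty is to respect the budget exactly without knowing the costs of the valuable optimal elements. Rounding these costs up can make the solution infeasible, and rounding them down excludes the optimal elements.

Following Ene and Nguyen [5], we guess the marginal value of such an element and take the *cheapest* element that attains it. Each such search takes a full pass. Inside continuous greedy [7] this would cost $\varepsilon^{-2}$ passes.

We interleave swap rounding [8] with the greedy steps, which gives a discrete version of the Poisson swap process of [9]. A search is then needed only when a swap occurs, leaving about $\varepsilon^{-1}\log(1/\varepsilon)$ searches. Two further ideas remove the logarithm.

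1. The first cheapest elements serve as *references*. Among the references that save the most cost, one is very likely never to be swapped out. Its saving pays for rounding up the costs of almost all the other valuable elements.
2. Searches with known cost bounds can share one pass, if they are performed in the order in which the corresponding optimal elements arrive.

Elements of small value are handled by threshold passes, in the spirit of [1, 10].

Section 3 defines a random process that knows an optimal solution. Sections 4 and 5 show that it has a valuable, feasible outcome with a short description. Section 6 obtains the algorithm by running all short descriptions in parallel.

## 2. Preliminaries

Write $f(x\mid R)=f(R\cup\{x\})-f(R)$. This quantity is nonnegative and nonincreasing in $R$. We may assume $f(\emptyset)=0$, since a guarantee for $f-f(\emptyset)$ implies the same guarantee for $f$.

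The following estimator adapts those of [6, 11].

**Lemma 2.** One pass, $O(k)$ memory and $O(n)$ time suffice to compute $\Gamma$ with $\Gamma/4\le \mathrm{OPT}\le2\Gamma$.

*Proof.* Start with $\Gamma=0$ and an empty queue $D$. Accept an arriving element $x$ if $f(x\mid D)\ge\Gamma c(x)/K$. On acceptance, add $g(x):=f(x\mid D)$ to $\Gamma$ and append $x$ to $D$. Then delete oldest elements of $D$ as long as what remains costs at least $K$.

After these deletions, $D$ without its oldest element is feasible. Hence $|D|\le k+1$ and $f(D)\le2\,\mathrm{OPT}$.

Consider the final $\Gamma$ and $D$, and let $U$ be the set of all accepted elements. Submodularity gives $f(U)\le\Gamma$, and $f(x\mid U)\le\Gamma c(x)/K$ for every $x$. Thus $\mathrm{OPT}\le2\Gamma$.

Each $x\in D$ was measured against a queue containing its predecessors in $D$. Therefore $f(D)\ge g(D):=\sum_{x\in D}g(x)$. If nothing was deleted, then $g(D)=\Gamma$. Otherwise $c(D)\ge K$, and every $x\in D$ satisfies $g(x)\ge(\Gamma-g(D))c(x)/K$. Summing gives $g(D)\ge\Gamma/2$. In both cases $\Gamma\le4\,\mathrm{OPT}$. ∎

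If $\Gamma=0$, return $\emptyset$. Otherwise divide $f$ by $2\Gamma$, so that from now on
$$V:=\mathrm{OPT}\in[1/8,1].$$

**Time steps.** Let $m=\lceil\sqrt{152/\varepsilon}\,\rceil\ge18$ and $\delta=1/m^2$. Set $t_0=0$, $t_1=1/m$, and $t_i=t_{i-1}+\delta$ for $2\le i\le N$, where $N=m^2-m+1$. Then $t_N=1$. The lengths $d_i=t_i-t_{i-1}$ satisfy
$$\sum_{i=1}^N d_i^2\le2\delta,\qquad \sum_{i=2}^N\frac{d_i}{t_i}\le\ln m,\qquad \prod_{i=2}^N\Bigl(1-\frac{d_i}{t_i}\Bigr)=\frac1m. \tag{1}$$

**Shares of the optimum.** Fix an optimal set $O$. For $o\in O$, let $O_{<o}$ be the set of elements of $O$ that precede $o$ in the stream, and define
$$w_o(R)=f(o\mid R\cup O_{<o}).$$
Each $w_o$ is nonincreasing, and $0\le w_o(R)\le f(o\mid R)$. Telescoping gives
$$\sum_{o\in O}w_o(R)=f(O\cup R)-f(R)\ge V-f(R). \tag{2}$$

Call $o$ *large* if $w_o(\emptyset)>\delta$, and *small* otherwise. Let $o_1,\dots,o_r$ be the large elements **in stream order**. Since the values $w_o(\emptyset)$ sum to $V\le1$, we have $r\le m^2$.

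Put $w_j=w_{o_j}$ for $1\le j\le r$, and $w_0=\sum_{o\text{ small}}w_o$. Let $C$ be the total cost of the small elements. The equality in (2), with the monotonicity of $f$ and of each $w_o$, gives
$$w_0(R)-w_0(R')\le f(R')-f(R)\qquad\text{for }R\subseteq R'. \tag{3}$$

**States.** A *state* consists of a set $S$ and $r$ *slots*. Slot $j$ has an occupant $a_j\in E$ and a weight $p_j\in[0,1]$. An element may occur in several places. Initially $S=\emptyset$, and all slots are empty with weight $0$.

A state defines a random set $R$, obtained from $S$ by adding each $a_j$ independently with probability $p_j$. For a set function $\phi$, write $\bar\phi=\mathbb E_R\,\phi(R)$. This is a deterministic function of the state. Put
$$F=\bar f,\qquad G(x)=\mathbb E_R\, f(x\mid R).$$
The value $G(x)$ can be computed exactly with $2^{r+1}$ queries. Adding $x$ to $S$ increases $F$ by $G(x)$. Also, $G(o)\ge\bar w_o$ for every $o\in O$.

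## 3. The random process

The process has rounds $1,\dots,N$. It keeps a *clock* $u\in[0,1]$, initially $0$. Round $i$ consists of:

1. one *slot step* for every slot;
2. in round 1 only, the *set-up*;
3. *fill steps*, repeated while $u<t_i$.

In round 1 all slots are treated as *exact*. The set-up then labels each slot *exact* or *capped* for the remaining rounds, and gives each capped slot $j$ a cap $\kappa_j\ge c(o_j)$.

Each round processes the exact slots first and the capped slots second, both in increasing order of index. At the start of each round, a *cursor* is placed before the first element of the stream.

### Slot step for slot $j$ in round $i$

Let $v$ be the largest multiple of $\delta^2$ that is at most the current $\bar w_j$. An element $x$ *qualifies* if $G(x)\ge v$. In particular, $o_j$ qualifies. Define the *candidate* as follows.

- For an exact slot, it is the cheapest qualifying element, with ties broken by stream order.
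- For a capped slot, it is the first qualifying element after the cursor with cost at most $\kappa_j$.

Now toss an independent coin with heads probability $d_i/t_i$. On heads, the candidate becomes the occupant $a_j$, and if the slot is capped, the cursor moves to the candidate. On either outcome, raise $p_j$ from $t_{i-1}$ to $t_i$.

The candidate of a capped slot always exists. Inductively, the cursor is strictly before $o_j$ when slot $j$ is processed. Thus $o_j$ is eligible, and the candidate comes no later than $o_j$. The cursor therefore remains strictly before $o_{j'}$ for all $j'>j$.

### Set-up

All coins of round 1 are heads, so that round is deterministic. Let $a_j^*$ be the occupant chosen in round 1. We call it the *reference* of slot $j$, and define its *gap*
$$\Delta_j=c(o_j)-c(a_j^*)\ge0 .$$

Let $b=\lceil2m\ln m\rceil$.

- If $r\le b$, label all slots exact and put $\Delta=0$.
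- Otherwise, label $b$ slots with the largest gaps exact, and let $\Delta$ be the smallest of their gaps. Label the other slots capped. Their gaps are at most $\Delta$.

Let $\Lambda=C+\Delta$, which is an integer in $[0,K]$. Let $P$ be the largest power of two that is at most $\Lambda$, and put $\eta=\delta^2P$. Define the caps and a budget $B$ for $S$ by
$$\kappa_j=c(a_j^*)+\eta\lceil\Delta_j/\eta\rceil,\qquad B=\eta\lfloor(1-\delta)\Lambda/\eta\rfloor. \tag{4}$$
If $\Lambda=0$, set $P$, $\eta$ and the integer multipliers in (4) to zero.

In all cases the multipliers lie in $\{0,\dots,2m^4\}$, and
$$c(o_j)\le\kappa_j\le c(o_j)+\delta^2\Lambda,\qquad (1-2\delta)C\le B\le(1-\delta)\Lambda. \tag{5}$$

### Fill step

Let $\theta$ be the largest multiple of $\delta$ that is at most $\max(0,\bar w_0-4\delta)$. Then
$$0\le\theta\le1,\qquad\theta\ge\bar w_0-5\delta. \tag{6}$$

If $\theta=0$, add nothing to $S$. If $\theta>0$, then $C>0$ and hence $B>0$. In this case write $s(\cdot)=c(\cdot)/B$ and make one pass. Call an arriving element $x$ *attractive* if, in the current state,
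$$\theta\, s(x)\le\min\{\delta,\,G(x)\}.$$
When an attractive $x$ arrives, do the following.

- If $s(S)+s(x)>1$, stop the pass without adding $x$. We call this an *overflow*.
- Otherwise add $x$ to $S$. Stop the pass if the elements added in this step have total $s$-size at least $\delta$.

Let $z$ be the total $s$-size added, with $z=0$ if $\theta=0$. The new clock value is
$$u'=\begin{cases}1&\text{after an overflow},\\ \min\{1,\;u+\max(\delta,z)\}&\text{otherwise.}\end{cases}$$

Every fill step advances the clock by at least $\delta$ or sets it to $1$. So there are at most $m^2$ fill steps, and at most one overflow.

After round $N$ all slot weights equal $1$. The outcome of the process is $A=S\cup\{a_1,\dots,a_r\}$, and the final value of $F$ is $f(A)$.

## 4. The expected value

In Lemmas 3 and 4, primes denote values just after a step.

**Lemma 3.** Condition on the history before a slot step for slot $j$ in round $i$. Then
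$$\mathbb E[F'-F]\ge d_i(\bar w_j-\delta^2),\qquad \mathbb E[\bar w_l']\le\bar w_l\quad(0\le l\le r).$$

*Proof.* The candidate $x$ is determined before the coin is tossed. Let $R^-$ be the random set of the state with slot $j$ omitted. For a set function $\phi$ and an element $y$, put
$$D_\phi(y)=\mathbb E[\phi(R^-\cup\{y\})-\phi(R^-)].$$
Before the step, $\bar\phi=\mathbb E\phi(R^-)+t_{i-1}D_\phi(a_j)$. Afterwards,
$$\mathbb E\bar\phi'=\mathbb E\phi(R^-)+t_i\Bigl(\frac{t_{i-1}}{t_i}D_\phi(a_j)+\frac{d_i}{t_i}D_\phi(x)\Bigr)=\bar\phi+d_iD_\phi(x).$$
In round 1 the terms involving $a_j$ are absent.

For $\phi=w_l$ we have $D_\phi(x)\le0$. For $\phi=f$, submodularity gives $D_f(x)\ge G(x)\ge v\ge\bar w_j-\delta^2$. ∎

**Lemma 4.** Fill steps preserve the inequality $c(S)\le uB$. Moreover, with $\tau=u'-u$, each fill step satisfies
$$\theta\tau\le2\delta,\qquad F'-F\ge\theta\tau-\delta\cdot\mathbf 1[\text{overflow}].$$

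*Proof.* Everything is immediate if $\theta=0$, so let $\theta>0$. The invariant is preserved because $s(S')\le\min(1,u+z)\le u'$. Each added element $x$ raises $F$ by $G(x)\ge\theta s(x)$, so $F'-F\ge\theta z$. There are three cases.

*An overflow occurs at $x$.* Then $z<\delta$ and $u+z+s(x)>1$. Since $x$ is attractive,
$$\theta\tau=\theta(1-u)\le\theta z+\theta s(x)\le\theta z+\delta.$$
Both claims follow.

*The pass stops because $z\ge\delta$.* Then $\tau\le z$, so $F'-F\ge\theta\tau$. If $x$ is the last element added, then $\theta\tau\le\theta z\le\theta\delta+\theta s(x)\le2\delta$.

*Neither stopping rule applies.* Then $z<\delta$ and $\tau\le\delta$. Consider a small element $o\in O$. If it was added, then $\bar w_o'=0$. Otherwise it was not attractive on arrival, and at that moment
$$\bar w_o\le\min\{\delta,G(o)\}<\theta s(o).$$
Since $\bar w_o$ cannot increase during the pass, $\bar w_o'\le\theta s(o)$ in both cases. Summing over the small elements and using (5),
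$$\bar w_0'\le\frac{\theta C}{B}\le\frac{\theta}{1-2\delta}\le\theta+3\delta\le\bar w_0-\delta,$$
where $\bar w_0$ is the value before the step. By (3), $F'-F\ge\delta\ge\theta\tau$. ∎

**Lemma 5.** $\mathbb E f(A)\ge(1-1/e)V-10\delta$.

*Proof.* Let $F_i$ and $u_i$ be the values at the end of round $i$, with $F_0=u_0=0$. Let $W_{j,i}$ be the expectation of $\bar w_j$ at the end of round $i$.

Fill steps only enlarge $S$. Together with Lemma 3, this shows that each $\bar w_j$, $0\le j\le r$, is a supermartingale along the steps of the process. The number of steps is bounded, so optional stopping gives the following fact.

> (∗) At any stopping time no later than the end of round $i$, the expectation of $\bar w_j$ is at least $W_{j,i}$.

*Slot steps.* By Lemma 3, (∗) and $r\delta^2\le\delta$, the expected gain in $F$ from the slot steps of round $i$ is at least
$$d_i\Bigl(\sum_{j=1}^rW_{j,i}-\delta\Bigr). \tag{7}$$

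*Fill steps.* The clock intervals $(u,u']$ of the fill steps partition $(0,1]$. For $y\in(0,1]$, let $\theta(y)$ be the threshold of the step whose interval contains $y$.

A fill step is determined by the preceding history, so the moment just before this step is a stopping time. If $y\le t_i$, the step occurs in round $i$ or earlier. Thus (6) and (∗) give
$$\mathbb E\,\theta(y)\ge W_{0,i}-5\delta\qquad(0<y\le t_i). \tag{8}$$

The clock can run ahead of $t_i$. To account for this, put $Q_i=\int_{t_i}^{u_i}\theta(y)\,dy$, so that $Q_0=Q_N=0$. At the end of round $i\ge1$, the most recent fill step began with $u<t_i$. Its interval therefore contains $(t_i,u_i]$, and Lemma 4 gives $0\le Q_i\le2\delta$.

Let $\ell_i$ be the probability of an overflow in round $i$. Then $\sum_i\ell_i\le1$. We have
$$\int_{u_{i-1}}^{u_i}\theta=\int_{t_{i-1}}^{t_i}\theta+Q_i-Q_{i-1}.$$
By Lemma 4 and (8), the expected gain from the fill steps of round $i$ is therefore at least
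$$d_i(W_{0,i}-5\delta)+\mathbb E[Q_i-Q_{i-1}]-\delta\ell_i. \tag{9}$$

*The recurrence.* Define $h_i=V-\mathbb E[F_i-Q_i]$. By (2),
$$\sum_{j=0}^rW_{j,i}\ge V-\mathbb EF_i\ge h_i-2\delta.$$
Adding (7) and (9) gives $h_{i-1}-h_i\ge d_i(h_i-8\delta)-\delta\ell_i$. Hence
$$h_i\le\frac{h_{i-1}}{1+d_i}+8\delta d_i+\delta\ell_i .$$
By (1),
$$\prod_i(1+d_i)\ge\exp\Bigl(1-\tfrac12\sum_i d_i^2\Bigr)\ge e^{1-\delta}.$$
Since $h_0=V\le1$, we conclude that
$$V-\mathbb Ef(A)=h_N\le Ve^{\delta-1}+9\delta\le V/e+10\delta. \qquad∎$$

## 5. A feasible outcome with few swaps

Say that an exact slot *survives* if all its coins in rounds $2,\dots,N$ are tails.

**Lemma 6.** Every outcome satisfies $f(A)\le3$. If $r\le b$, or if some exact slot survives, then $A$ is feasible.

*Proof.* The occupant of an exact slot $j$ costs at most $c(o_j)$. The occupant of a capped slot $j$ costs at most $\kappa_j$. Also $c(S)\le B$. By (5),
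$$c(A)\le\sum_{j=1}^rc(o_j)+r\delta^2\Lambda+(1-\delta)\Lambda\le\sum_{j=1}^rc(o_j)+\Lambda=c(O)+\Delta. \tag{10}$$

If $r\le b$, then $\Delta=0$. If an exact slot $j$ survives, it still holds its reference, whose cost is $c(o_j)-\Delta_j\le c(o_j)-\Delta$. This improves (10) by $\Delta$. In either case $c(A)\le c(O)\le K$.

In general, (10) gives $c(A)\le2K$. Order $A$ arbitrarily and split it into its longest feasible prefix, the next element, and the remainder. Each part is feasible, so $f(A)\le3V\le3$. ∎

Call an outcome *good* if:

- (a) $A$ is feasible;
- (b) in rounds $2,\dots,N$, the exact slots have at most $4m^2$ heads in total;
- (c) in rounds $2,\dots,N$, all slots together have at most $2m^2\ln m$ heads.

**Lemma 7.** Some good outcome satisfies $f(A)\ge(1-1/e-\varepsilon)V$.

*Proof.* The set of exact slots is deterministic. By (1), each survives with probability $1/m$, independently of the others. By Lemma 6, condition (a) fails with probability at most $(1-1/m)^b\le e^{-2\ln m}=\delta$.

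Let $X$ be a sum of independent Bernoulli variables with $\mathbb EX\le\mu$. Then $\mathbb E\,2^X\le e^{\mu}$, so $\Pr[X\ge2\mu]\le(e/4)^\mu$. For $\mu\ge2m^2$ this is at most $2^{-m^2}\le\delta$.

By (1), the count in (b) has mean at most $b\ln m\le2m^2$, and the count in (c) has mean at most $m^2\ln m$. Apply the tail bound with $\mu=2m^2$ and with $\mu=m^2\ln m\ge 2m^2$. Each of (b) and (c) fails with probability at most $\delta$.

The outcomes that are not good thus have probability at most $3\delta<1$. By Lemma 6, they contribute at most $9\delta$ to $\mathbb Ef(A)$. By Lemma 5, some good outcome has value at least
$$(1-1/e)V-19\delta\ge(1-1/e-152\delta)V\ge(1-1/e-\varepsilon)V,$$
where we used $V\ge1/8$. ∎

## 6. The algorithm: proof of Theorem 1

A *script* consists of the following data:

1. a number $r\le m^2$, and a labeling of the slots as exact or capped;
2. a value $P\le K$ that is zero or a power of two;
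3. the integer multipliers in (4), each in $\{0,\dots,2m^4\}$;
4. the thresholds $v$ of the slot steps of round 1;
5. at most $2m^2\ln m$ triples $(i,j,v)$, listing the heads in later rounds with their thresholds, of which at most $4m^2$ concern exact slots;
6. a sequence of at most $m^2$ pairs $(i,\theta)$, listing the fill steps with their rounds and thresholds.

Here $v\in[0,1]$ is a multiple of $\delta^2$, and $\theta\in[0,1]$ is a multiple of $\delta$. Apart from $P$, a script is described by $O(m^2\log m)$ nonnegative integers, each at most $2m^4$. So there are $2^{O(m^2\log^2m)}$ scripts for each of the $O(\log 2K)$ values of $P$.

**Executing a script.** A script is executed in the order of Section 3, with no knowledge of $O$.

- A slot step with tails only raises the weight of the slot. Its candidate is never computed, and the stream is not read.
- An exact slot step with heads, including every slot step of round 1, uses one pass to find the cheapest $x$ with $G(x)\ge v$.
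- The caps and $B$ are computed from $P$, the multipliers and the costs of the references.
- All capped slot steps of a round share one pass. At a step with heads, the execution reads onward until it meets an $x$ with $G(x)\ge v$ and $c(x)\le\kappa_j$. This works because the cursor only moves forward.
- A fill step uses at most one pass, and needs only $\theta$ and $B$. The clock is not needed, since the script lists the fill steps.

We abandon an execution if a required candidate does not exist, if $B>K$, or if a fill step has $\theta>0$ and $B=0$.

**The algorithm.** Compute $\Gamma$ by Lemma 2 and normalize $f$. Execute all scripts in parallel. Return the most valuable feasible set produced.

**Approximation.** Every good outcome of the process defines a script. By induction on the steps, executing this script reproduces the states of that outcome. Lemma 7 therefore gives the ratio $1-1/e-\varepsilon$.

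**Passes.** One execution uses at most

- $m^2$ passes for the slot steps of round 1;
- $4m^2$ passes for later exact slot steps;
- $m^2$ passes for capped slot steps;
- $m^2$ passes for fill steps.

The executions share their passes. Including the estimation pass, the total is at most $7m^2+1=O(1/\varepsilon)$.

**Memory.** In any execution, $c(S)\le B\le\min(K,2P)$, so $|S|\le\min(k,2P)$. The slots, the script and the workspace take $\operatorname{poly}(m)$ further words. Since $P$ ranges over zero and the powers of two up to $K$,
$$\sum_P\bigl(1+\min(k,2P)\bigr)=O\bigl(k\log(2K/k)\bigr)=O(K).$$
The total memory is therefore $2^{O(m^2\log^2m)}\,k\log(2K/k)$.

**Time.** In each pass, each execution evaluates $G$ at most once per element. An evaluation takes $2^{O(m^2)}$ queries and arithmetic operations. The total time is $2^{O(m^2\log^2m)}\,n\log(2K)$.

Since $m^2=\Theta(1/\varepsilon)$, Theorem 1 follows. ∎

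We leave open whether $M_\varepsilon$ can be made polynomial in $1/\varepsilon$. To our knowledge, this is open even for offline algorithms with nearly linearly many queries.
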